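# The Expressive Power of Higher-Order Logic Programming with Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the sets defined by higher-order logic programs with function symbols under the semantics of Bogaerts et al. (2024). For every $k\ge1$, programs of order $k+1$ define exactly the inductive sets of $(k+1)$-th order arithmetic under the well-founded and Kripke-Kleene semantics. Under brave and cautious stable reasoning they define exactly the $\Sigma^{k+1}_1$ and $\Pi^{k+1}_1$ sets. Hence, at every order above the first, stable models are strictly more expressive than the well-founded model, even for programs with a unique stable model. We then study programs without existential predicate variables. They lose nothing under the stable semantics, while under the Kripke-Kleene semantics all their orders collapse to the first. If stratified, they define exactly the sets computable from fewer than $\varepsilon_0$ Turing jumps, with one ordinal exponential per order. Under the well-founded semantics they are strictly weaker than general programs of the same order, but two additional orders make up for the loss. Whether their second-order fragment defines all analytical sets is independent of ZFC.

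## 1 Introduction

Bogaerts et al. (2024) used Approximation Fixpoint Theory (AFT) to give higher-order logic programs stable, well-founded and Kripke-Kleene semantics. They asked for the expressive power of the resulting language, and expected stable negation to increase it. Over finite databases, Charalambidis et al. (2025) showed that order $k+1$ captures $k$-EXP under the well-founded semantics and $k$-NEXP under brave reasoning. They also showed that neither stratification nor the removal of existential predicate variables costs anything there. Whether stable models add power over finite databases is thus an open question of complexity theory, and a positive answer would imply P ≠ NP.

Both papers leave out function symbols. For first-order programs with function symbols the picture is classical. Stratified programs define the arithmetical sets (Apt and Blair 1990). The Kripke-Kleene, well-founded and cautious stable semantics all define the $\Pi^1_1$ sets, and brave reasoning defines the $\Sigma^1_1$ sets (Fitting 1985; Marek et al. 1994; Schlipf 1995).

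In this paper we develop the corresponding theory at all orders. We also treat *definitional* programs, which have no existential predicate variables (Wadge 1991). The results are in Table 1. There, $\mathrm{El}_k$ and $\mathrm{Ind}_k$ are the elementary and the inductive sets of $(k+1)$-th order arithmetic, $\theta_1=\omega$, and $\theta_{j+1}=\omega^{\theta_j}$.

*Table 1. The definable subsets of $\mathbb N$, for $k\ge 1$. The last two columns are new.*

| | Order 1 | Order $k+1$ | Order $k+1$, definitional |
|---|---|---|---|
| Stratified | arithmetical | $\mathrm{El}_k$ | computable from $\emptyset^{(\alpha)}$ for some $\alpha<\theta_{k+1}$ |
| Kripke-Kleene | $\Pi^1_1$ | $\mathrm{Ind}_k$ | $\Pi^1_1$ |
| Well-founded | $\Pi^1_1$ | $\mathrm{Ind}_k$ | properly inside $\mathrm{Ind}_k$; includes $\mathrm{Ind}_{k-2}$ if $k\ge3$ |
| Stable, brave | $\Sigma^1_1$ | $\Sigma^{k+1}_1$ | $\Sigma^{k+1}_1$ |
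| Stable, cautious | $\Pi^1_1$ | $\Pi^{k+1}_1$ | $\Pi^{k+1}_1$ |

The separation of stable from well-founded reasoning needs no complexity assumption, and it starts exactly at order two. Both collapses known for finite databases fail under the well-founded semantics. The table also answers, in the presence of negation, Warren's (1982) question of whether higher-order extensions are needed. Stratified definitional programs, and definitional programs under the Kripke-Kleene semantics, define only sets that first-order programs define. Every other entry exceeds the first order already at order two.

One entry gives bounds rather than an exact class. We show that, at order two, ZFC does not determine how much of the analytical hierarchy this entry contains.

The main difficulty comes from application, which ranges over all two-valued extensions of a partial argument. As a result, what is already true affects both what can be refuted and what can be supported, so the well-founded construction is not a positive induction on its face. Section 2 illustrates this effect. Sections 3 and 4 recall the language, Section 5 treats general programs, and Section 6 treats definitional ones. Proofs are in the appendices.

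## 2 A Motivating Example

Let `Y` range over sets of sets of numbers, and suppose that we want to test whether `Y` is empty. With an existential variable this is immediate. Without one, a program over a finite domain can enumerate the candidate elements, but here there are uncountably many. Listing 1 nevertheless performs the test. The constant `none` has no rules, so it denotes $\emptyset$.

*Listing 1. An emptiness test without existential variables.*

```
imp D Y :- ~(D none).
imp D Y :- D Y.
empty Y :- imp empty Y.
```

The atom `imp D Y` says that if $\emptyset$ has property `D`, then so does `Y`. For $\mathtt Y=\emptyset$ this holds whatever `D` is, so `empty none` becomes true while `empty` is still undefined elsewhere. After that, each remaining fact `empty Y` can be supported only by itself, and the well-founded semantics makes it false. The program has defined Leibniz equality with $\emptyset$, and with it a quantifier over all sets of numbers.

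The Kripke-Kleene semantics leaves those remaining facts undefined. Theorem 6.2 implies that no definitional program can do better under that semantics.

## 3 $\mathcal{HOL}$ with Function Symbols

Predicate types and argument types are given by $\pi::=o\mid\rho\to\pi$ and $\rho::=\iota\mid\pi$. Following Charalambidis et al. (2025), we put $\mathrm{ord}(\iota)=0$, $\mathrm{ord}(o)=1$ and $\mathrm{ord}(\rho\to\pi)=\max(\mathrm{ord}(\rho)+1,\mathrm{ord}(\pi))$.

We use one individual constant $0$ and one unary function symbol $s$, so the Herbrand universe is $\mathbb N$. We put $[\![\iota]\!]=\mathbb N$ and $[\![o]\!]=\{0,1\}$, and $[\![\rho\to\pi]\!]$ is the set of all functions from $[\![\rho]\!]$ to $[\![\pi]\!]$.

**Definition 3.1.** *Terms* are built from variables, predicate constants, $0$ and $s$ by typed application. A *literal* is a term of type $o$, an equality between terms of type $\iota$, or the negation of either. A *rule* has the form $\mathsf p\,\mathsf R_1\cdots\mathsf R_n\leftarrow \mathsf L_1,\dots,\mathsf L_m$, where the $\mathsf R_i$ are distinct variables and the $\mathsf L_j$ are literals. A *program* is a finite set of rules. It has *order* $k$ if its constants have order at most $k$ and its variables have order at most $k-1$.

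Individual terms in heads abbreviate equalities in bodies.

**Definition 3.2.** A program is *definitional* if every predicate variable in a rule occurs in the head of that rule. It is *stratified* if its predicate constants can be assigned natural numbers, called strata, so that in every rule:

- no constant in the body has a higher stratum than the head;
- constants under negation or inside an argument have a lower stratum than the head.

## 4 The Semantics of $\mathcal{HOL}$

We restate the semantics of Bogaerts et al. (2024) in a form suited to definability arguments. Fix a program. A *fact* is a tuple $(\mathsf p,\bar d)$ consisting of a predicate constant and a full list of two-valued arguments. Let $\mathbb B$ be the set of facts. A three-valued interpretation is a pair $(I,J)$ with $I\subseteq J\subseteq\mathbb B$, where $I$ holds the true facts and $J$ the non-false ones. We write $(I,J)\preceq(I',J')$ if $I\subseteq I'$ and $J'\subseteq J$. A *state* assigns two-valued objects to variables.

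**Definition 4.1.** Fix a state and arbitrary sets $F,T\subseteq\mathbb B$, the facts allowed to be false and allowed to be true. We define the *completions* $C(\mathsf E)$ of a term and its *possible values* $V(\mathsf E,\bar x)\subseteq\{0,1\}$ at the remaining arguments $\bar x$.

A term of type $\iota$ has its value as its only completion. Let $\mathsf E=\mathsf H\,\mathsf E_1\cdots\mathsf E_m$ have predicate type, with $\mathsf H$ a variable or a constant. Then $b\in V(\mathsf E,\bar x)$ iff, for some $d_i\in C(\mathsf E_i)$, one of the following holds:

- $\mathsf H$ is a variable whose value maps $(\bar d,\bar x)$ to $b$;
- $\mathsf H$ is a constant, and $(\mathsf H,\bar d,\bar x)$ lies in $F$ if $b=0$ and in $T$ if $b=1$.

Moreover, $d\in C(\mathsf E)$ iff $d(\bar x)\in V(\mathsf E,\bar x)$ for all $\bar x$. Negation exchanges the possible values $0$ and $1$, and equalities have their classical value.

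**Definition 4.2.** A fact $(\mathsf p,\bar d)$ is in $\Gamma_1(F,T)$ if, for some rule for $\mathsf p$ and some state giving the head variables the values $\bar d$, every body literal has possible value $1$. It is in $\Gamma_0(F,T)$ if, for every such rule and state, some body literal has possible value $0$. For $I\subseteq J$, put
$$\mathrm{lo}(I,J)=\mathbb B\setminus\Gamma_0(\mathbb B\setminus I,J),\qquad \mathrm{up}(I,J)=\Gamma_1(\mathbb B\setminus I,J).$$

Both $\Gamma_0$ and $\Gamma_1$ are monotone in both arguments. Identify *true*, *false* and *undef* with $\{1\}$, $\{0\}$ and $\{0,1\}$. The greatest lower bounds in the application clause of Bogaerts et al. then become unions, so $(\mathrm{lo},\mathrm{up})$ is their approximator. It is $\preceq$-monotone, $\mathrm{lo}\subseteq\mathrm{up}$, and $\mathrm{lo}(I,I)=\mathrm{up}(I,I)=T_{\mathsf P}(I)$.

The *Kripke-Kleene model* is the $\preceq$-least fixpoint of the approximator. Its pair $(F,T)=(\mathbb B\setminus I,J)$ is therefore the greatest pair satisfying
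$$F\subseteq\Gamma_0(F,T),\qquad T\subseteq\Gamma_1(F,T).\tag{1}$$

A fixpoint $(I,J)$ is a *three-valued stable model* if $I$ is the least $X\subseteq J$ with $\mathrm{lo}(X,J)\subseteq X$, and $J$ is the least $Y\supseteq I$ with $\mathrm{up}(I,Y)\subseteq Y$. If $I=J$, it is a *stable model*. The *well-founded model* $\mathcal W$ is the $\preceq$-least three-valued stable model. It is two-valued for stratified programs (Bogaerts et al. 2024, Theorem 7.4, whose proof does not use finiteness).

The following tools are variants of standard facts of AFT (cf. Denecker et al. 2004; Denecker and Vennekens 2007).

**Lemma 4.1.** Let $(I',J')\preceq\mathcal W$ and $U\subseteq\mathbb B$. If $\mathrm{up}(I'\setminus U,J'\setminus U)\cap U=\emptyset$, then all facts in $U$ are false in $\mathcal W$.

**Lemma 4.2.** Let $I_0=\emptyset$, let $J_\alpha$ be the least $Y\supseteq I_\alpha$ with $\mathrm{up}(I_\alpha,Y)\subseteq Y$, let $I_{\alpha+1}=\mathrm{lo}(I_\alpha,J_\alpha)$, and take unions of the $I_\alpha$ at limits. Then the pairs $(I_\alpha,J_\alpha)$ are $\preceq$-increasing, and their eventual value $(I_\infty,J_\infty)$ is $\mathcal W$.

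This construction also shows that adding rules for new constants does not change the well-founded values of the old ones.

**Lemma 4.3.** The model of a stratified program is obtained by taking, stratum by stratum, the least set of facts closed under the rules. Every fact in it has a finite derivation from the lower strata.

**Lemma 4.4.** A set $M\subseteq \mathbb B$ is a stable model iff $T_{\mathsf P}(M)=M$ and there is a well-founded relation $<$ on $M$ such that $a\in\mathrm{lo}(\{b:b<a\},M)$ for all $a\in M$.

## 5 The Expressive Power of $\mathcal{HOL}$

A program with a constant $\mathtt{out}:\iota\to o$ *defines* the set of those $n$ for which $\mathtt{out}\ n$ is true. Truth is taken in the Kripke-Kleene model, in the well-founded model, in some stable model (brave reasoning), or in all stable models (cautious reasoning).

**Definition 5.1.** For $k\ge1$, let $\mathfrak M_k$ be the many-sorted structure with sorts $[\![\rho]\!]$ for $\mathrm{ord}(\rho)\le k$, equipped with $0$, $s$ and application.

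- A relation is *elementary* if it is first-order definable in $\mathfrak M_k$ without parameters.
- It is *inductive* if it is a component of the least solution of a finite system $S_i(\bar x_i)\Leftarrow\varphi_i$ of first-order formulas in which the $S_j$ occur only positively.
- A set is $\Sigma^{k+1}_1$ if it has the form $\{n:\exists\bar G\,\vartheta(\bar G,n)\}$, where $\vartheta$ is first-order and $\bar G$ ranges over relations on $\mathfrak M_k$. Complements of such sets are $\Pi^{k+1}_1$.

We write $\mathrm{El}_k$ and $\mathrm{Ind}_k$ for the classes of elementary and inductive subsets of $\mathbb N$.

For example, $\mathrm{El}_1$ is the class of analytical sets. In the next four results, $k\ge1$.

**Theorem 5.1.** Stratified programs of order $k+1$ define exactly the sets in $\mathrm{El}_k$.

**Theorem 5.2.** Under both the well-founded and the Kripke-Kleene semantics, programs of order $k+1$ define exactly the sets in $\mathrm{Ind}_k$.

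The substantial part is the upper bound for the well-founded semantics. In Lemma 4.2, $I_\alpha$ both restricts the negative assumptions available to $J_\alpha$ and supplies facts to $J_\alpha$ for free. Monotonicity alone does not suffice, since over the reals monotone inductions are stronger than positive ones (Harrington and Kechris 1976). We eliminate the free facts by letting each fact use the negative assumptions that were available when it became true. We then generate the order of the stages by a positive induction.

**Theorem 5.3.** Programs of order $k+1$ define exactly the $\Sigma^{k+1}_1$ sets under brave reasoning and exactly the $\Pi^{k+1}_1$ sets under cautious reasoning. The same holds for definitional programs of order $k+1$.

**Corollary 5.1.** We have
$$\mathrm{El}_k\subsetneq\mathrm{Ind}_k\subsetneq\Sigma^{k+1}_1\cap\Pi^{k+1}_1\subsetneq\Sigma^{k+1}_1\subsetneq\mathrm{El}_{k+1}.$$
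Moreover, some program of order $k+1$ with exactly one stable model defines a set that no program of order $k+1$ defines under the well-founded semantics.

The last assertion is false at order one, where a unique stable model is hyperarithmetical (Blair et al. 1995).

## 6 Definitional Programs

By Theorem 5.3, existential predicate variables add nothing under the stable semantics. In each of the other three cases they matter, and in a different way.

**Theorem 6.1.** For $k\ge1$, stratified definitional programs of order $k$ define exactly the sets computable from $\emptyset^{(\alpha)}$ for some $\alpha<\theta_k$. Hence their order hierarchy is strict, and all orders together define exactly the sets computable from $\emptyset^{(\alpha)}$ for some $\alpha<\varepsilon_0$.

**Theorem 6.2.** For every $k\ge1$, definitional programs of order $k$ define exactly the $\Pi^1_1$ sets under the Kripke-Kleene semantics.

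The reason is that a countable type structure can always certify that a fact is not true. Listing 1 shows why the well-founded semantics escapes this collapse.

**Theorem 6.3.** Let $k\ge1$, and consider the well-founded semantics.

1. If a definitional program of order $k+1$ defines $A$, then both $A$ and its complement are in $\mathrm{Ind}_k$. Hence existential predicate variables cannot be eliminated without raising the order.
2. Every set defined by a program of order $k+1$ is defined by a definitional program of order $k+3$.

At order two, a program can decide a universal statement about reals by searching its own output for counterexamples. How far this reaches depends on set theory.

**Theorem 6.4.** Let $\mathcal D$ be the class of sets defined by definitional second-order programs under the well-founded semantics.

1. $\mathcal D$ contains all $\Sigma^1_2$ and all $\Pi^1_2$ sets.
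2. If $V=L$, then $\mathcal D$ contains all analytical sets.
3. In some generic extension of $L$, every set in $\mathcal D$ is $\Pi^1_3$.

In (1) and (2), programs with a two-valued well-founded model suffice.

Thus, if ZFC is consistent, it does not decide whether every stratified second-order program has a definitional second-order equivalent under the well-founded semantics.

## 7 Related and Future Work

The closest results are those of Schlipf (1995) for first-order programs and of Charalambidis et al. (2025) for finite databases. Charalambidis et al. (2019) treat positive programs on ordered finite databases, and Charalambidis et al. (2026b) treat linear ones. For positive higher-order Horn clauses, Ong and Wagner (2019) show that the standard and Henkin semantics agree, and Pham et al. (2018) give a reduction to first order. Theorem 6.2 is a counterpart of these two results for negation as failure.

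Several of our tools are borrowed. The translation of positive formulas into rules follows Van Gelder (1993), and stage comparison is due to Moschovakis (1974). The partial maps in the proof of Theorem 6.2 are those of Friedman (1975). Theorem 6.1 parallels the known analysis of Gödel's system T with a number quantifier (see Feferman 1977). Its proof uses the infinite terms of Tait (1965) and the ordinal jump of Gentzen (1943).

We have not found an exact description of the definitional well-founded classes, and we do not know whether one additional order suffices in Theorem 6.3(2). It would also be interesting to obtain Table 1 for the well-founded semantics of Charalambidis et al. (2018) and for the equilibrium semantics of Charalambidis et al. (2026a).

## Appendix A Proofs of Section 4

In the first two proofs, write $\mathcal W=(I,J)$.

**Proof of Lemma 4.1.** By monotonicity, $\mathrm{up}(I\setminus U,J\setminus U)$ avoids $U$. So does its subset $\mathrm{lo}(I\setminus U,J)$, which is also contained in $\mathrm{lo}(I,J)=I$. The minimality of $I$ gives $I\cap U=\emptyset$. Now $J\setminus U$ contains $I$ and $\mathrm{up}(I,J\setminus U)\subseteq J\setminus U$. The minimality of $J$ gives $J\cap U=\emptyset$. ∎

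**Proof of Lemma 4.2.** For $X\subseteq I$, let $J(X)$ be the least $Y\supseteq X$ with $\mathrm{up}(X,Y)\subseteq Y$. Lemma 4.1, applied to $(X,\mathbb B)$ and $U=\mathbb B\setminus J(X)$, gives $J\subseteq J(X)$. Hence $\mathrm{lo}(X,J(X))\subseteq I$.

If $X\subseteq X'\subseteq I$, then $J(X)$ contains $X'$ and is closed under $\mathrm{up}(X',\cdot)$, so $J(X')\subseteq J(X)$. Thus $X\mapsto\mathrm{lo}(X,J(X))$ is monotone on the subsets of $I$. Its iterates increase to a fixpoint $I_\infty$, and $(I_\infty,J_\infty)\preceq\mathcal W$.

It remains to show that this pair is stable. The set $\mathrm{up}(I_\infty,J_\infty)$ lies between $I_\infty$ and $J_\infty$ and is closed under $\mathrm{up}(I_\infty,\cdot)$, so it equals $J_\infty$. If $X\subseteq J_\infty$ and $\mathrm{lo}(X,J_\infty)\subseteq X$, then $I_\alpha\subseteq X$ for all $\alpha$. This follows by induction, because $I_\alpha\subseteq X$ implies $(I_\alpha,J_\alpha)\preceq(X,J_\infty)$. ∎

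**Proof of Lemma 4.3.** Let $M$ be the model and fix a stratum. Its constants occur in its own rule bodies only as heads of positive atoms, whose arguments are determined by the state and the lower strata. So, with the lower strata fixed as in $M$, there is a least closed set $X$, and its members have finite derivations. Since $M$ is closed, $X\subseteq M$. Let $U$ consist of the facts of this stratum in $M\setminus X$. Then $T_{\mathsf P}(M\setminus U)\cap U=\emptyset$, so $U=\emptyset$ by Lemma 4.1. ∎

**Proof of Lemma 4.4.** If $M$ is stable, order its facts by their stages in the iteration of $\mathrm{lo}(\cdot,M)$. Conversely, $<$-induction shows that every $X\subseteq M$ with $\mathrm{lo}(X,M)\subseteq X$ contains $M$. The condition on the upper bound follows from $T_{\mathsf P}(M)=M$. ∎

## Appendix B Proofs of Section 5

Fix $k\ge1$. A set of facts of a program of order $k+1$ is a finite tuple of relations on $\mathfrak M_k$. Call a set *small* if its cardinality is at most $\kappa=\beth_{k-1}$. Every sort of order below $k$ is small, and one of them, $\tau$, has cardinality exactly $\kappa$.

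**Lemma B.1.** For a program of order $k+1$ the following hold.

1. The condition $a\in\Gamma_b(F,T)$ is expressed in $\mathfrak M_k$ by a formula positive in $F$ and $T$.
2. If $a\in\Gamma_1(F,T)$, then $a\in\Gamma_1(F',T')$ for some small $F'\subseteq F$ and $T'\subseteq T$. For definitional programs the same holds for $\Gamma_0$.
3. Formulas of $\mathfrak M_k$ can quantify over small sets of facts and binary relations on them. They can also express that a given relation on facts is well-founded.

*Proof.* For (1), transcribe Definitions 4.1 and 4.2. All argument terms have order at most $k$.

For (2), we show by induction on terms that each condition $b\in V(\mathsf E,\bar x)$ or $d\in C(\mathsf E)$ is witnessed by small subsets of $F$ and $T$. A condition of the first kind needs finitely many of the second kind and at most one fact. A condition of the second kind, for an argument term $\mathsf E$, needs one of the first kind for each $\bar x$. There are at most $\kappa$ such tuples, since their entries have order below $k$. Membership in $\Gamma_1$ involves one rule and one state. In a definitional program, membership in $\Gamma_0$ involves countably many.

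For (3), index small sets by $\tau$. A family of objects of type $\pi$ has type $\tau\to\pi$. A family of numbers is a functional relation of type $\tau\to\iota\to o$. Sets and relations of indices have types $\tau\to o$ and $\tau\to\tau\to o$. All these types have order at most $k$. Finally, a relation is well-founded iff every nonempty small set has a minimal element. ∎

We next translate formulas into rules. Eliminate equality at predicate types by extensionality, and put formulas in negation normal form. Given a positive system, introduce a constant $\mathsf p_\psi$ for each subformula $\psi(\bar X)$, with the following rules.

| $\psi$ | Rules |
|---|---|
| a literal without $S_i$ | $\mathsf p_\psi\bar X\leftarrow\psi$ |
| $S_i(\bar t)$ | $\mathsf p_\psi\bar X\leftarrow\mathsf p_{\varphi_i}\bar t$ |
| $\chi\wedge\chi'$ | $\mathsf p_\psi\bar X\leftarrow\mathsf p_\chi\bar X,\ \mathsf p_{\chi'}\bar X$ |
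| $\chi\vee\chi'$ | $\mathsf p_\psi\bar X\leftarrow\mathsf p_\chi\bar X$ and $\mathsf p_\psi\bar X\leftarrow\mathsf p_{\chi'}\bar X$ |
| $\exists Y\chi$ | $\mathsf p_\psi\bar X\leftarrow\mathsf p_\chi\bar X\,Y$ |
| $\forall Y\chi$ | $\mathsf p_\psi\bar X\leftarrow{\sim}(\mathsf n_\psi\bar X)$ and $\mathsf n_\psi\bar X\leftarrow{\sim}(\mathsf p_\chi\bar X\,Y)$ |

The program has order $k+1$. It is nonrecursive if there are no $S_i$, and definitional if all quantifiers range over $\iota$. Call a fact $(\mathsf p_\psi,\bar d)$ *correct* if $\psi(\bar d)$ holds in the least solution.

**Lemma B.2.** In both the Kripke-Kleene and the well-founded model of this program, the true $\mathsf p$-facts are exactly the correct ones.

*Proof.* Correct facts are true in every fixpoint of the approximator, by induction on the stages of the least solution and, within a stage, on $\psi$.

Conversely, suppose that all $\mathsf p$-facts in $I_\alpha$ are correct. If a universal formula $\psi(\bar d)$ fails at $y$, then $(\mathsf p_\chi,\bar d,y)\notin I_\alpha$, so $(\mathsf n_\psi,\bar d)\in J_\alpha$. Inspection of the rules now shows that all $\mathsf p$-facts in $I_{\alpha+1}$ are correct. This proves the claim for $\mathcal W$, and the Kripke-Kleene model is $\preceq\mathcal W$. ∎

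**Proof of Theorem 5.1.** Elementary sets are definable by Lemma B.2. Conversely, use Lemma 4.3 and induction on strata. A fact is true iff it has a finite derivation from the lower strata, which is an elementary condition by Lemma B.1. ∎

**Proof of Theorem 5.2.** Lemma B.2 gives both lower bounds. For the Kripke-Kleene upper bound, the complement of the greatest solution of (1) is the least solution of the dual system. That system is positive by Lemma B.1(1).

For the well-founded upper bound, use the stages of Lemma 4.2. Let $|a|$ be the least $\alpha$ with $a\in I_{\alpha+1}$, or $\infty$ if there is none. Put
$$R_\alpha=\{(b,c):|b|<\alpha\text{ and }|b|<|c|\}.$$
For any binary relation $R$ on facts, let $F^R_c=\{b:(b,c)\notin R\}$. Let $D(R)$ be the least set $T$ such that $c\in\Gamma_1(F^R_c,T)$ implies $c\in T$.

*Step 1: $J_\alpha=D(R_\alpha)$.* For $R=R_\alpha$ we have $F^R_c=\mathbb B\setminus I_{\min(\alpha,|c|)}$. The set $J_\alpha$ satisfies the closure condition of $D(R_\alpha)$. Indeed, if $|c|<\alpha$ then $c\in J_\alpha$ already, and otherwise $F^R_c=\mathbb B\setminus I_\alpha$. Hence $D(R_\alpha)\subseteq J_\alpha$.

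For the converse, we first show $I_\alpha\subseteq D(R_\alpha)$ by induction on $|c|$. If $|c|=\beta<\alpha$, then
$$c\in\mathrm{lo}(I_\beta,J_\beta)\subseteq\mathrm{up}(I_\beta,I_\beta)=\Gamma_1(F^R_c,I_\beta)\subseteq\Gamma_1(F^R_c,D(R_\alpha)),$$
so $c\in D(R_\alpha)$. Since every $F^R_c$ contains $\mathbb B\setminus I_\alpha$, the set $D(R_\alpha)$ is also closed under $\mathrm{up}(I_\alpha,\cdot)$. Thus it contains $J_\alpha$.

*Step 2: one stage is a positive operation.* We claim that $c\in D(R)$ iff there are a small set $W\ni c$ and a well-founded relation $<$ on $W$ such that
$$w\in\Gamma_1(F^R_w,\{v:v<w\})\quad\text{for all }w\in W.$$
Sufficiency follows by $<$-induction. For necessity, order $D(R)$ by its stages and close $\{c\}$, in $\omega$ rounds, under the small witnesses of Lemma B.1(2).

So $D(R)$ is defined by a first-order formula in which $R$ occurs only negatively. Therefore
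$$\Phi(X,R)=\mathbb B\setminus\Gamma_0(\mathbb B\setminus X,D(R))$$
is defined by a formula positive in both $X$ and $R$. By Step 1, $I_{\alpha+1}=\Phi(I_\alpha,R_\alpha)$. This also holds for $\alpha=\infty$, reading $I_{\infty+1}$ as $I_\infty$.

*Step 3: comparing stages.* Consider the positive system
$$\begin{aligned}
\mathrm{Le}(a,b)&\Leftarrow a\in\Phi\big(\{x:\mathrm{Lt}(x,b)\},\ \{(x,c):\mathrm{Lt}(x,b)\wedge\mathrm{Lt}(x,c)\}\big),\\
\mathrm{Lt}(a,b)&\Leftarrow\mathrm{Le}(a,a)\wedge b\notin\Phi\big(\{x:\neg\mathrm{Le}(a,x)\},\ \{(x,c):\neg\mathrm{Le}(a,x)\wedge\neg\mathrm{Le}(c,x)\}\big).
\end{aligned}$$
The intended meaning of $\mathrm{Le}(a,b)$ is that $|a|<\infty$ and $|a|\le|b|$. That of $\mathrm{Lt}(a,b)$ is $|a|<|b|$.

Under these meanings, the arguments of $\Phi$ are $(I_{|b|},R_{|b|})$ in the first clause. In the second clause they are $(I_{|a|},R_{|a|})$ whenever $|a|<\infty$. So the intended relations are closed under both clauses, and they contain the least solution.

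Conversely, we show by induction on $\alpha<\infty$ that the least solution contains all intended pairs $(a,b)$ with $|a|=\alpha$. If $\alpha\le|b|$, the induction hypothesis implies that the arguments in the first clause contain $I_\alpha$ and $R_\alpha$. Hence $\mathrm{Le}(a,b)$ holds. So $\mathrm{Le}(c,\cdot)$ has its intended meaning for all $c$ with $|c|\le\alpha$. The arguments in the second clause are then exactly $I_\alpha$ and $R_\alpha$, which gives $\mathrm{Lt}(a,b)$ whenever $|b|>\alpha$.

Thus $I_\infty=\{a:\mathrm{Le}(a,a)\}$ is inductive. ∎

**Lemma B.3.** Let $\vartheta(\bar G)$ be a first-order sentence over $\mathfrak M_k$ with additional relation symbols $\bar G$. Some program of order $k+1$ has stable models that correspond bijectively, by restriction, to the solutions $\bar G$ of $\vartheta$. Some definitional program of order $k+1$ has stable models whose restrictions are exactly these solutions.

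*Proof.* For each $G$, take the rules $G\bar X\leftarrow{\sim}(G'\bar X)$ and $G'\bar X\leftarrow{\sim}(G\bar X)$. Add the nonrecursive translation of $\vartheta$ and the constraint $\mathsf f\leftarrow{\sim}\mathsf f,{\sim}\mathsf p_\vartheta$. The fixpoints of $T_{\mathsf P}$ correspond bijectively to the solutions. Each is stable by Lemma 4.4: put the facts for $G$ and $G'$ first, and order the others by the dependency order of their constants.

For the definitional version, replace each number quantifier by a quantifier over singleton sets, reading off the element of a singleton by a number quantifier at the atomic level. Move all quantifiers of predicate type to the front and Skolemize them. A Skolem function with values of type $\pi$ has a type $\rho_1\to\dots\to\rho_n\to\pi$ of order at most $k+1$, so it can be added to $\bar G$.

This leaves a sentence $\forall\bar X\,\mu(\bar X,\bar t)$, where $\bar t$ are the Skolem terms and $\mu$ has only number quantifiers. The translation of $\mu$ is definitional. So is the constraint $\mathsf f\,\bar X\leftarrow{\sim}(\mathsf f\,\bar X),{\sim}(\mathsf p_\mu\bar X\,\bar t)$. The preceding argument applies again. ∎

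**Proof of Theorem 5.3.** By Lemmas 4.4 and B.1, being a stable model is a first-order condition on $M$ and an existentially quantified relation $<$. This gives both upper bounds.

Conversely, let $A=\{n:\exists\bar G\,\vartheta(\bar G,n)\}$, and include $\mathtt{out}$ among the relation symbols in Lemma B.3. The sentence $\exists n\,(\vartheta(\bar G,n)\wedge\mathtt{out}=\{n\})$ gives a program that bravely defines $A$. The sentence $\mathtt{out}=\mathbb N\vee\exists n\,(\vartheta(\bar G,n)\wedge\mathtt{out}=\mathbb N\setminus\{n\})$ gives one that cautiously defines $\mathbb N\setminus A$. ∎

**Proof of Corollary 5.1.** The classes $\mathrm{Ind}_k$ and $\Sigma^{k+1}_1$ have universal sets, so by diagonalization neither is closed under complement. This is the standard parametrization theorem (cf. Moschovakis 1974). No parameters are needed here, since all sorts and finite sequences can be coded elementarily in one sort. Tarski's clauses for negation normal forms, with a clause that unfolds $S_i$ into $\varphi_i$, then evaluate all positive systems in a single positive induction. For $\Sigma^{k+1}_1$ one guesses a satisfaction relation together with $\bar G$.

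Let $\Psi$ be the operator of a positive system. Consider the following first-order condition on a relation $\sqsubseteq$ with field $S$ and strict part $\sqsubset$:

- $\sqsubseteq$ is a total preorder on $S$, and $\sqsubset$ is well-founded;
- $\{y:y\sqsubseteq x\}=\Psi(\{y:y\sqsubset x\})$ for every $x\in S$;
- $\Psi(S)\subseteq S$.

By induction along $\sqsubset$, its unique solution is the stage order of the least fixpoint of $\Psi$. We may additionally require $\mathtt{out}$ to be a component of $S$, or the complement of one. By Lemma B.3, every inductive set and the complement of every inductive set is therefore defined by a program with exactly one stable model. This proves the last assertion, and also $\mathrm{Ind}_k\subseteq\Sigma^{k+1}_1\cap\Pi^{k+1}_1$.

The other inclusions are immediate. All four are strict, because the five classes are alternately closed and not closed under complement. ∎

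## Appendix C Proofs of Section 6

**Proof of Theorem 6.1.** The case $k=1$ is due to Apt and Blair (1990). Let $k\ge2$.

*Lower bound.* Put $\sigma_1=\iota\to o$ and $\sigma_{j+1}=\sigma_j\to\sigma_j$, so that $\sigma_j$ has order $j$. Define the join of a sequence of objects of type $\sigma_j$ pointwise, by $(\bigoplus_nY_n)\,\bar Z\,\langle n,m\rangle=Y_n\,\bar Z\,m$. For $f:\sigma_{j+1}$, let $f^*X=\bigoplus_nf^nX$.

If $f$ is defined in lower strata, then $f^*$ is defined by the following stratified definitional rules of order $j+1$. Here `Zs` stands for $\bar Z$, and `pair` is the graph of the pairing function.

```
it X 0 Zs M     :- X Zs M.
it X (s N) Zs M :- it (f X) N Zs M.
fstar X Zs L    :- pair N M L, it X N Zs M.
```

Making $f$ a head variable gives a constant $c_{j+2}:\sigma_{j+2}$ that denotes $f\mapsto f^*$. Let $c_1=\emptyset$, and let $c_2$ be the double jump $X\mapsto X''$. Arithmetical operations are definable by Horn rules for addition and multiplication together with the translation of Appendix B. So $c_1,\dots,c_k$ are all available at order $k$.

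For ordinals below $\varepsilon_0$, define:

- $X\Vdash_1\alpha$ iff $X$ computes $\emptyset^{(\beta)}$ for every $\beta<\alpha$;
- $f\Vdash_{j+1}\gamma$ iff, for all $X$ and $\alpha$, $X\Vdash_j\alpha$ implies $fX\Vdash_j\alpha+\omega^\gamma$.

If $Y_n\Vdash_j\alpha_n$ for all $n$ and $\sup_n\alpha_n<\varepsilon_0$, then $\bigoplus_nY_n\Vdash_j\sup_n\alpha_n$. This follows by induction on $j$, using the continuity of $\gamma\mapsto\alpha+\omega^\gamma$.

If $f\Vdash_{j+1}\gamma$ and $X\Vdash_j\alpha$, then $f^nX\Vdash_j\alpha+\omega^\gamma\cdot n$. Hence $f^*\Vdash_{j+1}\gamma+1$, and so $c_{j+2}\Vdash_{j+2}0$. Trivially $c_1\Vdash_10$. Also $c_2\Vdash_20$, by the theorem of Enderton and Putnam (1970): if $\lambda$ is a computable limit ordinal and $X$ computes $\emptyset^{(\beta)}$ for all $\beta<\lambda$, then $X''$ computes $\emptyset^{(\lambda)}$.

Now put $f_0=c_k$ and $f_{m+1}=f_m^*$. Each $f_m$ is definable at order $k$, and $f_m\Vdash_km$. Therefore $f_m\,c_{k-1}\cdots c_1\Vdash_1\alpha_m$, where $\alpha_m$ is a tower of $k-1$ omegas topped by $m$. These ordinals are cofinal in $\theta_k$. Every set computable from a defined set is arithmetical in it, and hence definable.

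*Upper bound.* Consider typed infinitary formulas and arguments
$$\varphi::=t\approx t'\mid x\,\bar u\mid(\lambda\bar x.\varphi)\,\bar u\mid\neg\varphi\mid\textstyle\bigvee_n\varphi_n,\qquad u::=t\mid\lambda\bar x.\varphi,$$
where $t,t'$ are individual terms and all applications have type $o$.

Individual terms and equalities have height $0$, and $\lambda\bar x.\varphi$ has the height of $\varphi$. The height of any other formula is the least positive ordinal exceeding the heights of its immediate constituents. The *degree* of a redex $(\lambda\bar x.\varphi)\bar u$ is the order of the type of $\lambda\bar x.\varphi$.

By Lemma 4.3, each constant denotes $\lambda\bar x.\bigvee_n\varphi_n$, where $\varphi_n$ is the $n$-fold unfolding of the rules of its stratum. In these unfoldings, terms are $\eta$-expanded and lower constants are replaced by their translations. Variables that occur only in a body are individual, so they become disjunctions over numerals. Each $\varphi_n$ exceeds the height of the lower translations by a finite amount. Hence the translation of $\mathtt{out}$ is computable, has height below $\omega^2$, and has redexes of degree at most $k$.

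Substituting arguments of height at most $\gamma$ into a formula of height $\beta$ gives height at most $\gamma+\beta$, by induction on the formula.

Suppose now that all degrees are at most $j$, where $j\ge2$. Transform a formula recursively: first transform its constituents, and then contract the formula itself if it is a redex of degree $j$. Contraction substitutes for variables of order below $j$, so it creates only redexes of degree below $j$. The result is equivalent to the original and has degrees at most $j-1$. Height $\beta$ becomes at most $2^\beta$, since $2^\beta+2^\beta=2^{\beta+1}$. By the recursion theorem, the transformation is effective on indices of computable formulas.

After $k-1$ rounds, the formulas for $\mathtt{out}\ n$ have heights bounded by a fixed $\alpha<\theta_k$. They are closed and have only redexes of degree $1$. Descending from the root, we therefore meet no predicate variable. Contracting the remaining redexes substitutes only individual terms and does not raise the height.

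We obtain a computable sequence of infinitary propositional formulas of height at most $\alpha$. Their values are determined by $\alpha+1$ iterations of an arithmetical operator, which evaluates each node whose children have been evaluated. So the defined set is computable from $\emptyset^{(\omega\cdot(\alpha+1))}$, and $\omega\cdot(\alpha+1)<\theta_k$. ∎

**Proof of Theorem 6.2.** First-order programs already define all $\Pi^1_1$ sets (Fitting 1985; Schlipf 1995). For the converse, fix a definitional program. Let $\Theta$ be a finite set of types that is closed under taking argument types and contains $\iota$, the types of its variables, and the argument types of its constants.

A *frame* consists of nonempty sets $D_\rho$ for $\rho\in\Theta$. We require $D_\iota=\mathbb N$, and that $D_{\rho_1\to\dots\to\rho_n\to o}$ be a set of functions from $\prod_iD_{\rho_i}$ to $\{0,1\}$. Definitions 4.1 and 4.2 make sense in a frame, with all objects restricted to it. A *certificate for $n$* is a countable frame with sets $F,T$ of its facts that satisfy (1) and $(\mathtt{out},n)\in F$.

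Having a certificate is a $\Sigma^1_1$ property of $n$. It thus suffices to show that $n$ has a certificate iff $(\mathtt{out},n)\in F_K$, where $(F_K,T_K)$ is the greatest standard solution of (1).

Suppose $(\mathtt{out},n)\in F_K$. Take a countable elementary substructure of the standard sorts in $\Theta$, equipped with $0$, $s$, application, $F_K$ and $T_K$. It contains $\mathbb N$ and is extensional, so it is isomorphic to a frame. It satisfies (1) by elementarity.

Conversely, take a certificate. Define partial maps $h:[\![\rho]\!]\rightharpoonup D_\rho$ as follows. On $\mathbb N$, $h$ is the identity. At predicate types,
$$h(d)=e\quad\text{iff}\quad e\in D_\rho\text{ and }d(\bar x)=e(h\bar x)\text{ for all }\bar x\in\mathrm{dom}\,h.$$
By induction on types, $h$ is single-valued and onto. It is single-valued because the lower maps are onto, and onto because the lower maps are single-valued.

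Put $F^*=F_K\cup h^{-1}F$ and $T^*=T_K\cup h^{-1}T$. Since $F^*\cup T^*=\mathbb B$, all standard sets $V$ and $C$ computed from this pair are nonempty. Fix a standard state with values in $\mathrm{dom}\,h$. Let $V^D,C^D$ be computed in the frame, from $(F,T)$ and the image of the state. We claim that
$$V^D(\mathsf E,h\bar x)\subseteq V(\mathsf E,\bar x)\ \text{ for }\bar x\in\mathrm{dom}\,h,\qquad C^D(\mathsf E)\subseteq h(C(\mathsf E))\ \text{ for argument terms }\mathsf E.$$

We use induction on $\mathsf E$. For the first inclusion, lift the completions of the arguments by the induction hypothesis. Then apply the definition of $h$ if the head is a variable, and that of $F^*,T^*$ if it is a constant. For the second, let $e\in C^D(\mathsf E)$. Put $d(\bar x)=e(h\bar x)$ for $\bar x\in\mathrm{dom}\,h$, and elsewhere choose $d(\bar x)\in V(\mathsf E,\bar x)$. By the first inclusion $d\in C(\mathsf E)$, and $h(d)=e$.

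All variables outside rule heads are individual, and $h$ is the identity on $\mathbb N$. The claim therefore gives $h^{-1}F\subseteq\Gamma_0(F^*,T^*)$ and $h^{-1}T\subseteq\Gamma_1(F^*,T^*)$. So $(F^*,T^*)$ satisfies (1), and $(\mathtt{out},n)\in F^*\subseteq F_K$. ∎

**Proof of Theorem 6.3.** (1) We claim that $a\notin I_\infty$ iff there are small sets $F\ni a$ and $T$, and a well-founded relation $<$ on $T$, such that:

- $F\subseteq\Gamma_0(F,T)$;
- every $c\in T$ belongs to $I_\infty$ or to $\Gamma_1(F,\{v:v<c\})$.

For necessity, note that $\mathbb B\setminus I_\infty=\Gamma_0(\mathbb B\setminus I_\infty,J_\infty)$. Order $J_\infty$ by the stages of its generation from $I_\infty$. Starting with $F=\{a\}$ and $T=\emptyset$, close in $\omega$ rounds under the small witnesses of Lemma B.1(2). This step uses that the program is definitional.

For sufficiency, suppose $F\cap I_\alpha=\emptyset$. Since $I_\infty\subseteq J_\alpha$, we get $T\subseteq J_\alpha$ by $<$-induction. Hence $F\subseteq\Gamma_0(\mathbb B\setminus I_\alpha,J_\alpha)=\mathbb B\setminus I_{\alpha+1}$. By induction on $\alpha$, $F$ avoids $I_\infty$.

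The condition is first-order and positive in $I_\infty$, which is inductive by the proof of Theorem 5.2. So the complement of $I_\infty$ is inductive too. Finally, $\mathrm{Ind}_k$ is not closed under complement, so some set in it is not defined by a definitional program of order $k+1$.

(2) For each required sort $\rho$ of $\mathfrak M_k$, take a copy of Listing 1 with $\mathtt Y:\rho\to o$. Then `Y`, `D` and `imp` have orders at most $k+1$, $k+2$ and $k+3$.

Since $\mathcal W$ is a fixpoint, `imp` is two-valued and $(\mathtt{empty},\emptyset)$ is true. Let $U=\{(\mathtt{empty},y):y\ne\emptyset\}$. Once $U$ is made false, the only completion of `empty` is $\{\emptyset\}$, and the bodies for $U$ are false. By Lemma 4.1, `empty` is the two-valued emptiness test in $\mathcal W$.

By Theorem 5.2, it suffices to make the program of Lemma B.2 definitional. Replace the rule for $\exists Y\chi$ by
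$$\mathsf p_\psi\bar X\leftarrow{\sim}(\mathtt{empty}\,(\mathsf p_\chi\bar X)),$$
and the rules for $\forall Y\chi$ by
$$\mathsf p_\psi\bar X\leftarrow\mathtt{empty}\,(\mathsf n_\chi\bar X),\qquad \mathsf n_\chi\bar X\,Y\leftarrow{\sim}(\mathsf p_\chi\bar X\,Y).$$
Correct facts are true in $\mathcal W$ by the same induction as before.

Conversely, suppose that all $\mathsf p$-facts in $I_\alpha$ are correct. If $\exists Y\chi$ fails at $\bar d$, then $\emptyset$ is a completion of $\mathsf p_\chi\bar d$, and $(\mathtt{empty},\emptyset)\in J_\alpha$. If $\forall Y\chi$ fails at $\bar d$, then $\mathsf n_\chi\bar d$ has a nonempty completion $y$, and $(\mathtt{empty},y)\notin I_\alpha$. In neither case does the head enter $I_{\alpha+1}$. ∎

**Proof of Theorem 6.4.** (1) and (2). Call a relation on numbers and sets of numbers *total-definable* if it is the meaning of a constant in a definitional second-order program with a two-valued well-founded model. These relations include the arithmetical ones, and they are closed under negation and arithmetical substitution.

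Suppose that all $\Sigma^1_m$ relations are total-definable, where $\Sigma^1_0$ means arithmetical. Choose $R\in\Sigma^1_m$ such that $Q(X)=\{e:\forall Y\,R(X,Y,e)\}$ is a complete $\Pi^1_{m+1}(X)$ set, uniformly in $X$. Assume the following basis property:

> If $e\notin Q(X)$, then $R(X,Y,e)$ fails for some $Y$ computable from $Q(X)$.

Let `r` define $R$, and let `enum D I` denote the `I`-th set recursively enumerable in `D`. Add the rules

```
bad X D E :- ~(r X (enum D I) E).
ok X D E  :- ~(bad X D E).
q X E     :- ok X (q X) E.
```

The constants `bad` and `ok` are two-valued in $\mathcal W$. If $e\in Q(X)$, then `ok` holds of $(X,D,e)$ for every $D$, so $(\mathtt q,X,e)$ is true. Let $U$ consist of the other facts for `q`. Once $U$ is made false, the only completion of $\mathtt q\,X$ is $Q(X)$. By the basis property, the bodies for $U$ are then false. By Lemma 4.1, `q` is two-valued and denotes $Q$. Hence all $\Pi^1_{m+1}$ and $\Sigma^1_{m+1}$ relations are total-definable.

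The basis property follows from these classical theorems (see Moschovakis 2009), since $Q(X)$ computes every $\Delta^1_{m+1}(X)$ set.

- For $m=0$: a nonempty $\Sigma^1_1(X)$ class has a member computable from a complete $\Pi^1_1(X)$ set (Kleene).
- For $m=1$: a nonempty $\Pi^1_1(X)$ class has a $\Delta^1_2(X)$ member (Kondô and Addison).
- For $m\ge2$, if $V=L$: a nonempty $\Sigma^1_{m+1}(X)$ class has a $\Delta^1_{m+1}(X)$ member (Addison 1959).

(3) We use standard facts about forcing (Jech 2003). Let $N[G]$ be an extension of a model $N$ of ZFC by a weakly homogeneous forcing. We first show that the set defined in $N[G]$ by a definitional second-order program is contained in the set it defines in $N$.

The arguments of facts are numbers, truth values and relations on $\mathbb N$. So the facts of $N$ form a subset $\mathbb B^N$ of those of $N[G]$. Let $(I_\alpha,J_\alpha)$ be the stages in $N[G]$, and let $(I'_\alpha,J'_\alpha)$ be their intersections with $\mathbb B^N$. The stages are ordinal definable, so these intersections belong to $N$ by homogeneity.

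For a state in $N$, every possible value or completion computed in $N$ from $(I'_\alpha,J'_\alpha)$ is also one in $N[G]$ under $(I_\alpha,J_\alpha)$. This follows by induction on terms, because argument terms take only numbers as arguments. Since the program is definitional, we obtain
$$I'_{\alpha+1}\subseteq\mathrm{lo}^N(I'_\alpha,J'_\alpha),\qquad \mathrm{up}^N(I'_\alpha,J'_\alpha)\subseteq J'_\alpha.$$

Let $(\tilde I,\tilde J)$ be the well-founded model in $N$, and suppose $I'_\alpha\subseteq\tilde I$. Apply Lemma 4.1 in $N$ to $(I'_\alpha,\mathbb B^N)$ and $U=\mathbb B^N\setminus J'_\alpha$. This gives $\tilde J\subseteq J'_\alpha$, and hence $I'_{\alpha+1}\subseteq\tilde I$. The containment follows by induction on $\alpha$.

Now work in $L$. For an infinite cardinal $\lambda$, let $S(\lambda)$ be the set of pairs $(\mathsf P,n)$ such that $\mathsf P$ is a definitional second-order program and the collapse $\mathrm{Col}(\omega,\lambda)$ forces $n$ into the set defined by $\mathsf P$. These forcings are weakly homogeneous. For $\lambda'\le\lambda$, the forcing $\mathrm{Col}(\omega,\lambda)$ is equivalent to $\mathrm{Col}(\omega,\lambda')\times\mathrm{Col}(\omega,\lambda)$. By the containment just proved, $S(\lambda)\subseteq S(\lambda')$. So $S$ is constant from some $\lambda_0$ on.

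Choose a limit cardinal $\lambda>\lambda_0$ of $L$, and let $G$ be generic for $\mathrm{Col}(\omega,\lambda)$. If $\beta>\omega$ is a limit cardinal of $L$, then $L_\beta$ computes $S(\lambda')$ correctly for all $\lambda'<\beta$. Indeed, the forced statement concerns only reals and sets of reals, and $L_\beta$ contains the sets of all nice names for these.

In $L[G]$ the ordinal $\lambda$ is countable. Hence $n$ belongs to the set defined by $\mathsf P$ iff, for every countable $\beta>\omega$ that is a limit cardinal of $L$,
$$L_\beta\models\text{“}(\mathsf P,n)\in S(\lambda')\text{ for every infinite cardinal }\lambda'\text{”}.$$
Coding a limit cardinal of $L$ is a $\Pi^1_2$ property of a real, since any failure is witnessed in a countable level of $L$. The displayed condition is $\Pi^1_1$ on codes of ordinals. The whole statement is therefore $\Pi^1_3$. ∎
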